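\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\wt}{\widetilde}
\newenvironment{announce}[1]
 {\par\medskip\noindent{\bf Theorem~\ref{#1}.}\ \itshape}{\par\medskip}

\begin{document}

\title{Tight Covers of Lens Spaces and Plumbed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every tight contact structure on a lens space we determine the covers
on which it stays tight. The criterion extends to all finite covers of a
large class of plumbed manifolds, where we also show that every tight
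cover is weakly fillable.
\end{abstract}

\maketitle

\section{Introduction}

An overtwisted disk lifts to any covering space, but tightness can be lost
in a cover. Gompf \cite{go} found Stein fillable contact structures with
overtwisted finite covers, using a surgery curve that has zigzags of both
signs and a meridian that does not lift. The classification of Giroux
\cite{gi} and Honda \cite{h} showed that this behavior is typical of lens
spaces: at most two tight structures on $L(p,q)$ are still tight on $S^3$.

That leaves the intermediate covers. Fossati \cite{f} asked which of them
are tight, in connection with the fundamental groups of Stein fillings. He
gave necessary conditions and remarked that no general pattern was
apparent. Etnyre and Roy \cite{er} showed that all nontrivial covers are
overtwisted when an end of the surgery chain has zigzags of both signs.
Roso \cite{r} proved, using Seiberg--Witten theory, that for a regular
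cover of prime degree between spherical manifolds the lift of a tight
structure is tight if and only if it is homotopic to a tight structure. This allows any one example
to be tested by computing homotopy invariants, but it does not describe the
examples that pass.

Here we give a complete answer to Fossati's question. Write
$p/q=[a_1,\dots,a_l]=a_1-1/(a_2-\cdots-1/a_l)$ with all $a_i\geq2$. Each
tight structure on $L(p,q)$ is Legendrian surgery on a chain of unknots
$K_1,\dots,K_l$, where $K_i$ has $a_i-2$ zigzags and consecutive unknots
have linking number $+1$. Let $p_i$ be the numerator of $[a_1,\dots,a_i]$,
and let $p_0=1$.

\begin{announce}{lens}
Let $d$ divide $p$. Delete from the chain every $K_i$ for which $d$ divides
$p_{i-1}$. The lift to the $d$-fold cover of $L(p,q)$ is tight if and only
if none of the remaining connected subchains has zigzags of both signs.
\end{announce}

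In particular we can count the structures that have a tight $d$-fold cover.
We also find that tight covers of degrees $2$ and $3$ need not give a tight
cover of degree $6$, and that one of the overtwistedness statements in
\cite{f} needs additional hypotheses (Section~\ref{sec:lens}).

The proof is not special to chains or to cyclic covers. Legendrian surgery
on a tree $\Gamma$ of unknots gives a contact structure $\xi$ on a plumbed
manifold $Y$. A finite cover of $Y$ is a graph manifold whose graph
$\wt\Gamma$ lies over $\Gamma$. Call a vertex of $\wt\Gamma$
\emph{branched} if the circle fibers in the corresponding piece cover those
of $Y$ with degree greater than one.

\begin{announce}{main}
Suppose that every unknot without zigzags has at most two neighbors in
$\Gamma$. For any finite cover $\pi\colon\wt Y\to Y$ the following are
equivalent:
\begin{enumerate}
\item $\pi^*\xi$ is tight;
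\item $\pi^*\xi$ is weakly fillable;
\item no connected component of the subgraph of $\wt\Gamma$ spanned by the
branched vertices has zigzags of both signs.
\end{enumerate}
\end{announce}

This applies, for instance, to every finite cover of every tight structure
on a small Seifert fibered space with $e_0\leq-3$. The implications
$(3)\Rightarrow(2)\Rightarrow(1)$ hold for all trees. We do not know the
correct criterion when an unknot without zigzags has three or more
neighbors.

To prove tightness we exhibit the cover as transverse surgery on a
branched cover of $S^3$, choosing separately on each sheet which push-off
of the surgery link to branch along. To prove overtwistedness we take two
bypasses on opposite sides of a torus and show that, in the cover, their
attaching arcs can be slid onto one another. The tori involved are Menke's
mixed tori \cite{m}, whose relation with subchains having zigzags of both
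signs was used to classify fillings in \cite{cl,er}.

\section{Bypasses, Surgeries and Branched Covers}

This section collects the facts we need. General references are \cite{ge}
and \cite{h}. Contact structures are positive and cooriented, and covers
are connected. A weakly fillable contact structure is tight
\cite{el:fill}. We also use the following theorem.

\begin{thm}[Eliashberg \cite{el:twenty}]\label{ball}
A tight contact structure on the $3$-ball is determined, up to isotopy
fixing the boundary, by its characteristic foliation on the boundary.
\end{thm}

Let $K$ be an oriented Legendrian knot. Its stabilizations are written
$S_\pm(K)$ and its transverse push-offs $K^\pm$. Adding a negative zigzag
does not change the transverse isotopy class of $K^+$, and adding a
positive zigzag does not change that of $K^-$. Let $N$ be a standard
neighborhood of $K$, with meridian $\mu$ and contact longitude $\lambda$.
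Legendrian surgery replaces $N$ by the unique tight solid torus $N^*$ with
the same convex boundary and with meridian $\mu-\lambda$.

Identify $\partial N$ with $\R^2/(\Z\mu+\Z\lambda)$ so that its two
dividing curves are the images of the lines $\R\lambda+\frac12\Z\mu$. For
$t\notin\Z$ let $\alpha_t$ be a straight segment with displacement
$\mu+t\lambda$ whose midpoint lies on a dividing curve. We call that curve
the \emph{middle curve} of $\alpha_t$. The arc $\alpha_t$ is
\emph{admissible}: it is embedded, and it meets the dividing set
transversely in its endpoints and in exactly one other point.

\begin{lem}[\cite{h,eh}]\label{slices}
\mbox{}
\begin{enumerate}
\item If $K$ is a stabilization of $K'$ and $N'\supset N$ is a standard
neighborhood of $K'$, then $N'\setminus N$ is obtained by attaching a
bypass to the outside of $\partial N$ along $\alpha_{1/2}$.
\item If $N''\subset N$ is a standard neighborhood of $S_\pm(K)$, then
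$N\setminus N''$ is obtained by attaching a bypass to the inside of
$\partial N$ along $\alpha_{-1/2}$. The two signs correspond to the two
choices of middle curve.
\end{enumerate}
\end{lem}

Indeed, these regions are basic slices from $\lambda$ to $\lambda\pm\mu$,
whose sign is that of the stabilization. There are exactly two basic slices
with given ends. A bypass along a ruling curve in the class
$2\mu\pm\lambda$ produces such a slice, and the two choices of middle curve
give opposite relative Euler classes.

\begin{lem}[see \cite{h,hkm,hh}]\label{bypass}
The result of attaching a bypass to a convex surface depends only on the
class of the attaching arc under isotopy through admissible arcs. If
bypasses are attached along the same arc on the two sides of the surface,
the result is overtwisted.
\end{lem}

We next recall transverse surgery. Let $U=S^1\times D^2$, with angle $\phi$
on $S^1$ and polar coordinates $(r,\theta)$ on $D^2$. We call $U$ a
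\emph{surgery tube} if its contact structure is the kernel of
$f(r)\,d\phi+g(r)\,d\theta$, where the plane curve $(f,g)$ starts on the
positive $f$-axis and turns counterclockwise until just beyond the positive
$g$-axis. The $\phi$-circles on the torus $\{f=0\}$ are then Legendrian. To
\emph{cut} along $U$ is to remove $\{f>0\}$ and collapse each of these
circles to a point. This is an admissible transverse surgery with integer
slope.

\begin{lem}[Baldwin--Etnyre \cite{be}]\label{legcut}
For either sign, $N$ contains a surgery tube with core $K^\pm$ whose
$\phi$-circles represent $\lambda-\mu$, up to orientation. Cutting along
this tube turns $N$ into $N^*$.
\end{lem}

\begin{lem}[Gay \cite{ga}]\label{gay}
Cutting a strongly fillable contact manifold along finitely many disjoint
surgery tubes gives a weakly fillable contact manifold.
\end{lem}

\begin{proof}
We include the argument, since we need to identify the new contact
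structure. After enlarging and rescaling the filling, we may prescribe the
contact form on its boundary. On each tube choose it so that $(f,g)$ starts
vertically from $(1,0)$, stays in $\{f\leq1,\ g\leq1\}$, and ends with a
segment of the line $g=1$ running from $f=\frac12$ to $f=-\delta$. A collar
of the tube in the filling has coordinates $(x,y)=e^s(f,g)$, $s\leq0$, in
which $\omega=dx\wedge d\phi+dy\wedge d\theta$.

The same form is defined on $\{x\leq2,\ 0\leq y\leq1\}\times T^2$, with the
$\theta$-circles collapsed over $y=0$ and the $\phi$-circles collapsed over
$x=2$. Add to the filling the part of this manifold that lies to the right
of the curve $(f,g)$. The tube is replaced by the solid torus over
$\{y=1,\ -\delta\leq x\leq2\}$. Give it the contact form
$d\theta+h(x)\,d\phi$, where $h'>0$, $h(x)=x$ near $-\delta$, and $h$ is a
positive multiple of $x-2$ near $2$. Since $h$ maps $[-\delta,2]$ onto
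$[-\delta,0]$, this is the contact structure of the cut. The restriction of
$\omega$ is $dx\wedge d\phi$, a positive multiple of $dh\wedge d\phi$, so
$\omega$ is positive on the contact planes.
\end{proof}

Finally, a cover branched along a transverse link inherits a contact
structure, obtained by pulling back and perturbing near the branch curves
\cite{gz,ge}. It depends only on the transverse isotopy class of the link
and on the monodromy. Give $S^3\subset\C^2$ the form
$r_1^2d\theta_1+r_2^2d\theta_2$, and let $C_1=\{r_2=0\}$ and
$C_2=\{r_1=0\}$.

\begin{lem}\label{hopfcover}
Every finite cover of $S^3$ branched along a sublink of $C_1\cup C_2$ is a
lens space or $S^3$, with a universally tight, Stein fillable contact
structure.
\end{lem}

\begin{proof}
The cover is $\R^2/\Lambda\times[0,\pi/2]$, for a lattice
$\Lambda\subset\Z^2$, with the contact form
$\cos s\,d\theta_1+\sin s\,d\theta_2$ and with the Legendrian circles at
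both ends collapsed. Its universal cover is obtained by replacing $\Lambda$
with the lattice spanned by the two collapsed classes. Rescaling $\theta_1$
and $\theta_2$ identifies this with the standard $S^3$. Tight lens spaces
are Stein fillable \cite{gi,h}.
\end{proof}

\section{Legendrian Trees and Their Covers}

\subsection{The Link and the Lifted Graph}

The Clifford torus $\{r_1=r_2\}$ is foliated by Legendrian unknots with
$\tb=-1$. Let $H$ be the union of two of these leaves, given opposite
orientations, so that their linking number is $+1$. For either sign, the
two push-offs of that sign lie on opposite sides of the Clifford torus.
Shrinking the tori on which they lie gives a transverse isotopy, ignoring
orientations,
\begin{equation}\label{push}
H^\pm\simeq C_1\cup C_2 .
\end{equation}

Let $\Gamma$ be a finite tree with weights $a_v\geq2$. For each vertex $v$
let $U_v$ be obtained from the oriented unknot with $\tb=-1$ by adding
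$a_v-2$ zigzags of any signs. For each edge $e=vw$ take a copy $H_e$ of
$H$, and form the Legendrian connected sum \cite{eh:sum} of one of its
components with $U_v$ and of the other with $U_w$. The result is a
Legendrian link $L=\bigcup K_v$ in $S^3$, which we call a \emph{Legendrian
tree}. The sums may be performed in any order. Summing a knot with $H$ adds
to it an arbitrarily small meridian with $\tb=-1$. Legendrian surgery on
$L$ gives a contact manifold $(Y,\xi)$, the boundary of the plumbing of
disk bundles over spheres with Euler numbers $-a_v$.

We use two decompositions of $S^3$. The summing spheres cut it into pieces
$P_v$ and $P_e$. Each piece, together with a collar, is the complement in
the corresponding summand of some small balls centered on the link.

In $P_e$ let $T_e$ be a torus separating one component of $H_e$, and the
ball on it, from the other. Each side of $T_e$ in $P_e\setminus L$
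deformation retracts to $T_e$. The tori $T_e$ cut $S^3$ into regions, one
for each $K_v$. After surgery the region containing $K_v$ becomes a circle
bundle $Y_v$ over a sphere with one hole for each edge at $v$. Its fibers
are meridians of $K_v$.

Let $\pi\colon\wt Y\to Y$ be a finite cover. The \emph{lifted graph}
$\wt\Gamma$ has a vertex for each component of each $\pi^{-1}(Y_v)$, and an
edge for each component of each $\pi^{-1}(T_e)$. All fibers in a vertex
$\tilde v$ cover the fibers of $Y_v$ with the same degree $n(\tilde v)$.
The vertex is \emph{branched} if $n(\tilde v)>1$. By the zigzags of
$\tilde v$ we mean those of $U_v$.

\subsection{A Branched Cover of the Sphere}

Let $N_v$ be a thin standard neighborhood of $K_v$. The core of $N_v^*$ is
a fiber of $Y_v$. So a component of $\pi^{-1}(N_v^*)$ lying in $\tilde v$
is the cyclic cover of $N_v^*$ of degree $n=n(\tilde v)$. Its boundary
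corresponds to the subgroup
\[
\langle\lambda-\mu,\ n\mu\rangle\subset H_1(\partial N_v).
\]
The same subgroup defines an $n$-fold cyclic cover of $N_v$ branched along
$K_v^+$, and another branched along $K_v^-$.

Choose a sign $\epsilon(\tilde v)$ for each vertex of $\wt\Gamma$. Replace
each component of $\pi^{-1}(N_v^*)$ lying in $\tilde v$ by the cover of
$N_v$ branched along $K_v^{\epsilon(\tilde v)}$. This gives a closed
contact manifold $\wt S_\epsilon$, which is a branched cover of $S^3$.
Notice that different sheets over $N_v$ may be branched along different
push-offs.

\begin{lem}\label{cut}
The manifold $(\wt Y,\pi^*\xi)$ is obtained from $\wt S_\epsilon$ by
cutting along disjoint surgery tubes.
\end{lem}

\begin{proof}
In $N_v$ take the tube of Lemma~\ref{legcut} with core
$K_v^{\epsilon(\tilde v)}$. Over this tube the branched cover is
$(\phi,r,\theta)\mapsto(\phi,r,n\theta)$, and the pulled back form is
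$f\,d\phi+ng\,d\theta$. So the preimage is again a surgery tube. The
circles that are collapsed lift with degree one. Cutting upstairs therefore
gives the unbranched $n$-fold cover of the result of cutting downstairs,
and the latter is $N_v^*$.
\end{proof}

We say that $\epsilon$ is \emph{adapted} if adjacent branched vertices have
the same sign, and no branched vertex $\tilde v$ has a zigzag of sign
$\epsilon(\tilde v)$.

\begin{prop}\label{stein}
If $\epsilon$ is adapted then $\wt S_\epsilon$ is Stein fillable.
\end{prop}

\begin{proof}
A summing sphere meets $K_v^+$ and $K_v^-$ in two points each. Every
component of its preimage is a cyclic cover of it, branched over at most
one of these pairs, and so is a sphere. We first identify the pieces into
which these spheres cut $\wt S_\epsilon$.

A piece over $P_v$ involves a single vertex $\tilde v$. It extends to a
cyclic cover of the summand $S^3$ branched along
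$U_v^{\epsilon(\tilde v)}$, and it is the complement of some balls in that
cover. If $\tilde v$ is not branched, the cover is the standard $S^3$. If
it is branched, all zigzags of $U_v$ have sign $-\epsilon(\tilde v)$, so
the branch curve is transversely isotopic to $C_1$.

Consider a piece over $P_e$, where $e=vw$. It contains exactly one
component of $\pi^{-1}(T_e)$, and each side of this torus in the piece is
connected, even after the preimage of the $N_v$ and $N_w$ is removed. Hence
the piece involves only the two ends $\tilde v$ and $\tilde w$ of one edge
of $\wt\Gamma$. It is the complement of some balls in a cover of $S^3$
branched along push-offs of the components of $H_e$, with signs
$\epsilon(\tilde v)$ and $\epsilon(\tilde w)$. If both vertices are
branched, these signs agree. Otherwise at most one push-off is needed. In
either case \eqref{push} shows that the branch link is transversely
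isotopic to a sublink of $C_1\cup C_2$.

By Lemma~\ref{hopfcover}, every piece, together with a collar, is therefore
the complement of some balls in a Stein fillable lens space or sphere.
Perturb the cutting spheres to be convex. Each has a tight neighborhood, so
it is the belt sphere of a contact connected sum. Undoing these sums caps
off the pieces with tight balls. By Theorem~\ref{ball} the capped pieces
are the Stein fillable manifolds just found. Attaching Weinstein
$1$-handles to the disjoint union of their fillings gives a Stein filling
of $\wt S_\epsilon$.
\end{proof}

A decomposition of this kind for cyclic branched covers of composite
transverse knots appears in \cite[Lemma~4.1]{kn}.

\subsection{Sliding Bypasses}\label{sec:slide}

We now describe the region of $Y$ that lies between two zigzags. Fix
$k\geq0$, and let $N'$ be a standard neighborhood of an oriented Legendrian
knot $K'$. Let $c_0=S_+(K')$, with standard neighborhood $N_0\subset N'$.
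For $1\leq i\leq k$ let $c_i\subset N_{i-1}$ be the meridian of $c_{i-1}$
obtained by summing with $H$, and let $N_i\subset N_{i-1}\setminus c_{i-1}$
be a standard neighborhood of $c_i$. Finally let $N''\subset N_k$ be a
standard neighborhood of $S_\pm(c_k)$. Define $Z_k^\pm$ to be the result of
Legendrian surgery on $c_0,\dots,c_{k-1}$ in $N'\setminus N''$. It does not
depend on $K'$.

Write $\mu_i$ for the meridian of $N_i$ and $\lambda$ for the contact
longitude of $N_0$. The arcs $\alpha_t$ below are on $T=\partial N_0$ and
are defined using the basis $\mu_0,\lambda$.

\begin{lem}\label{layer}
The manifold $Z_k^\pm$ is a thickened torus, in which
$\mu_i=\mu_0-i\lambda$. It is obtained from an invariant neighborhood of
$T$ by attaching a bypass along $\alpha_{1/2}$ on the outside and a bypass
along $\alpha_{-k-1/2}$ on the inside. Passing from $Z_k^+$ to $Z_k^-$
changes the middle curve of the second arc and nothing else.
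\end{lem}

\begin{proof}
Suppose $k\geq1$. Surgery on $c_0$ turns $N_0$ into a tight solid torus
$N_0^*$ with meridian $\mu_0-\lambda$. The curve $c_1$ is isotopic to
$\mu_0=\lambda+(\mu_0-\lambda)$, so it is a core of $N_0^*$, and its
meridian is $\mu_1=\mu_0-\lambda$. The framing that $c_1$ gets from a torus
parallel to $T$ is $\lambda+\mu_1$. This is its Seifert framing, so its
contact framing is $\lambda$. (Compare \cite{dg}.)

Thus both boundary components of $N_0^*\setminus N_1$ have two dividing
curves parallel to $\lambda$. The region is minimally twisting because it
lies in a tight solid torus, and hence it is an invariant neighborhood of
$T$ \cite{h}. Repeating the argument, the whole region between $T$ and
$\partial N_k$ is invariant after surgery, and $\mu_i=\mu_0-i\lambda$.

For any $k\geq0$ we now apply Lemma~\ref{slices} to $N'\setminus N_0$ and
to $N_k\setminus N''$. The second arc has displacement
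$\mu_k-\frac12\lambda=\mu_0-(k+\frac12)\lambda$.
\end{proof}

\begin{lem}\label{slide}
Suppose that the two arcs in Lemma~\ref{layer} have the same middle curve.
Let $\Lambda\subset H_1(T)$ be a subgroup of finite index containing none
of $\mu_0,\dots,\mu_k$. Then the corresponding cover of $Z_k^\pm$ is
overtwisted.
\end{lem}

\begin{proof}
Choose a dividing curve $\gamma$ of $\wt T=\R^2/\Lambda$ lying over the
common middle curve. Lift one bypass on each side so that its attaching arc
has its midpoint on $\gamma$. After sliding along $\gamma$ we may assume
that the two midpoints coincide.

For $-k-\frac12\leq t\leq\frac12$, consider the segment in $\wt T$ with
this midpoint and with displacement $\mu_0+t\lambda$. It meets the dividing
set transversely, at its midpoint and its ends only. Two of its points can
coincide in $\wt T$ only if their $\mu_0$-coordinates differ by a nonzero
integer, that is, only if they are its ends. This happens exactly when
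$\mu_0+t\lambda\in\Lambda$. For $t$ in the given range, that would mean
$t=-i$ and $\mu_i\in\Lambda$ for some $0\leq i\leq k$.

So all of these segments are admissible, and they form an isotopy from one
attaching arc to the other. Lemma~\ref{bypass} finishes the proof.
\end{proof}

\section{Tight and Overtwisted Covers}

\subsection{The Existence of Tight Covers}

\begin{thm}\label{fill}
Let $(Y,\xi)$ be obtained from any Legendrian tree, and let
$\pi\colon\wt Y\to Y$ be a finite cover. If no connected component of the
subgraph of $\wt\Gamma$ spanned by the branched vertices has zigzags of
both signs, then $\pi^*\xi$ is weakly fillable.
\end{thm}

\begin{proof}
On each such component let $\epsilon$ be a constant sign that does not
occur among its zigzags. Define $\epsilon$ arbitrarily on the other
vertices. Then $\epsilon$ is adapted, so $\wt S_\epsilon$ is Stein fillable
by Proposition~\ref{stein}. Now apply Lemmas~\ref{cut} and~\ref{gay}.
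\end{proof}

\begin{rem}
In particular, if all zigzags of $L$ have the same sign then every finite
cover of $(Y,\xi)$ is weakly fillable. The plumbing need not be definite.
For comparison, Lekili and Ozbagci \cite{lo} showed that the canonical
contact structure on the link of a surface singularity is universally
tight.
\end{rem}

\subsection{The Tightness Criterion}

To use Lemma~\ref{slide} we must know which of $Z_k^\pm$ satisfies its
hypothesis. We begin with a computation for chains. Suppose $\Gamma$ is a
chain with weights $a_1,\dots,a_l$, and let $m_i\in H_1(Y)$ be the meridian
of $K_i$. Then $H_1(Y)$ is generated by the $m_i$, subject to
$a_im_i=m_{i-1}+m_{i+1}$, where $m_0=m_{l+1}=0$. The numerators $p_i$
satisfy $p_i=a_ip_{i-1}-p_{i-2}$, so
\begin{equation}\label{meridians}
H_1(Y)=\Z_p\cdot m_1,\qquad m_i=p_{i-1}m_1,\qquad
1=p_0<p_1<\dots<p_l=p .
\end{equation}
In particular no $m_i$ is zero.

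\begin{prop}\label{ot}
A finite cover of $Z_k^-$ in which none of $\mu_0,\dots,\mu_k$ lifts to a
closed loop is overtwisted.
\end{prop}

\begin{proof}
Take for $K'$ the unknot with $\tb=-1$, and perform Legendrian surgery on
$c_0,\dots,c_{k-1},S_+(c_k)$. This link is a Legendrian chain with weights
$3,2,\dots,2,3$, or a single unknot of weight $4$ if $k=0$. Both of its
zigzags are positive. The resulting lens space contains $Z_k^+$, and its
universal cover is tight by Theorem~\ref{fill}. By \eqref{meridians}, none
of the $\mu_i$ lifts to a closed loop in this cover.

Lemma~\ref{slide} now shows that the two arcs for $Z_k^+$ have different
middle curves. By Lemma~\ref{layer}, the two arcs for $Z_k^-$ have the same
middle curve. So Lemma~\ref{slide} applies to $Z_k^-$.
\end{proof}

\begin{rem}
The case $k=0$ is the phenomenon found by Gompf \cite{go}. In the language
of \cite{m}, the torus $T\subset Z_k^-$ is mixed, and $\mu_0,\dots,\mu_k$
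are the slopes along which a filling may split.
\end{rem}

\begin{thm}\label{main}
Let $(Y,\xi)$ be obtained from a Legendrian tree in which every vertex of
weight $2$ has at most two neighbors. For any finite cover
$\pi\colon\wt Y\to Y$ the following are equivalent:
\begin{enumerate}
\item $\pi^*\xi$ is tight;
\item $\pi^*\xi$ is weakly fillable;
\item no connected component of the subgraph of $\wt\Gamma$ spanned by the
branched vertices has zigzags of both signs.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{fill} shows that (3) implies (2), and (2) implies (1). Suppose
that (3) fails. Choose a shortest path $\tilde v_0,\dots,\tilde v_k$ of
branched vertices such that $\tilde v_0$ has a positive zigzag and
$\tilde v_k$ has a negative one. We allow $k=0$. Let $v_i$ be the image of
$\tilde v_i$ in $\Gamma$.

For $0<i<k$ the vertex $v_i$ has no zigzags, so $Y_{v_i}$ is a solid torus
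or a thickened torus. The same is then true of its cover $\tilde v_i$.
Since $\tilde v_i$ lies on two different edges of the path, $Y_{v_i}$ is a
thickened torus, and these edges lie over the two different edges at $v_i$.
Hence $v_0,\dots,v_k$ is an embedded path in $\Gamma$ whose interior
vertices have weight $2$ and no other neighbors.

Suppose $k\geq1$, and assemble $L$ in the following order. Begin with the
part of $L$ on the same side of the edge $v_0v_1$ as $v_0$, omitting one
positive zigzag at $v_0$. Let $K'$ be its component at $v_0$. In a thin
standard neighborhood $N'$ of $K'$ construct $c_0,\dots,c_{k-1}$ and
$S_-(c_k)$ as in Section~\ref{sec:slide}. Then add the remaining zigzags at
$v_k$, and the rest of $L$, inside $N''$. This exhibits $Z_k^-$ in $Y$. We
may take $\partial N_i$ to be the torus of the edge $v_{i-1}v_i$, and
$\mu_i$ is a fiber of $Y_{v_i}$.

Let $\wt Z$ be the component of $\pi^{-1}(Z_k^-)$ containing the torus of
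the first edge of the path upstairs. It also contains the tori of the other
edges, because consecutive ones cobound thickened tori. Since $\tilde v_i$
is branched, $\mu_i$ does not lift to a closed loop in $\wt Z$. By
Proposition~\ref{ot}, $\wt Z$ is overtwisted.

If $k=0$, let $K'$ be $K_{v_0}$ with one zigzag of each sign omitted, and
restore the two zigzags inside a thin neighborhood $N'$. Then
$Z_0^-\subset Y_{v_0}$, and $\mu_0$ is a fiber. Proposition~\ref{ot}
applies to any component of $\pi^{-1}(Z_0^-)$ in $\tilde v_0$.
\end{proof}

For regular covers the criterion can be read on $\Gamma$ itself.

\begin{cor}\label{regular}
In Theorem~\ref{main}, suppose that $\pi$ is regular. Delete from $\Gamma$
each vertex whose meridian lifts to a closed loop. Then $\pi^*\xi$ is tight
if and only if no component of the remaining forest has zigzags of both
signs.
\end{cor}

\begin{proof}
The number $n(\tilde v)$ depends only on $v$, and every path in $\Gamma$
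lifts to $\wt\Gamma$.
\end{proof}

\begin{cor}
Theorem~\ref{main} applies to every tight contact structure on a small
Seifert fibered space with $e_0\leq-3$. In particular, a finite cover of
such a structure is either overtwisted or weakly fillable.
\end{cor}

\begin{proof}
The manifold is plumbed along a star with three legs and central weight
$-e_0\geq3$. By Wu \cite{w} it has exactly $\prod(a_v-1)$ tight structures
up to isotopy. The Legendrian trees on this star realize $\prod(a_v-1)$
different vectors of rotation numbers, and these give non-isotopic contact
structures by Lisca and Mati\'c \cite{lm}.
\end{proof}

\subsection{Lens Spaces}\label{sec:lens}

Let $p/q=[a_1,\dots,a_l]$. By \cite{gi,h}, the isotopy classes of tight
structures on $L(p,q)$ correspond bijectively to the $\prod(a_i-1)$
Legendrian chains with these weights.

\begin{thm}\label{lens}
Let $\xi$ be the tight structure on $L(p,q)$ given by the chain
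$K_1,\dots,K_l$, and let $d$ divide $p$. Delete every $K_i$ for which $d$
divides $p_{i-1}$. The lift of $\xi$ to the $d$-fold cover is tight if and
only if none of the remaining connected subchains has zigzags of both
signs.
\end{thm}

\begin{proof}
By \eqref{meridians}, the meridian of $K_i$ lifts to a closed loop exactly
when $d$ divides $p_{i-1}$. Apply Corollary~\ref{regular}.
\end{proof}

Since $p_0=1$, the first unknot is never deleted when $d>1$, and by
symmetry neither is the last. This recovers the result of Etnyre and Roy
mentioned in the introduction. The theorem also gives a count.

\begin{cor}
The number of isotopy classes of tight structures on $L(p,q)$ whose
$d$-fold cover is tight is
\[
2^{c}\prod_{i\,:\,d\mid p_{i-1}}(a_i-1),
\]
where $c$ is the number of remaining connected subchains that contain a
weight greater than $2$.
\end{cor}

\begin{proof}
The zigzags on the deleted unknots are unrestricted. Each remaining
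subchain that has zigzags requires one choice of sign.
\end{proof}

For $d=1$ this is the number of all tight structures, and for $d=p$ it is
the number of universally tight ones.

\begin{ex}
We have $108/41=[3,3,4,4]$, and $p_0,\dots,p_3=1,3,8,29$. Give the first
two unknots positive zigzags and the last two negative ones. The $d$-fold
cover is tight exactly when $K_2$ or $K_3$ is deleted, that is, when $d$
divides $3$ or $8$. So the tight covers have degrees $1$, $2$, $3$ and $4$.
The $6$-fold cover is overtwisted, and there is no largest tight cover.
\end{ex}

\begin{ex}
For $d\geq2$ take the chain $[2,\dots,2,4,2,\dots,2]$ with $d-1$ twos on
each side, and give the middle unknot one zigzag of each sign. This is a
virtually overtwisted structure on $L(p,q)$, where $p=2d^2+2d$ and
$q=2d^2-1$. The middle unknot is $K_d$ and $p_{d-1}=d$, so the lift to the
$d$-fold cover $L(2d+2,1)$ is tight.

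It is stated in the arXiv version of \cite{f} that if $q<p<dq$, then every
virtually overtwisted structure on $L(p,q)$ has an overtwisted $d$-fold
cover. Our examples satisfy these inequalities, so that statement needs
additional hypotheses. The smallest case, $L(12,7)$ with $d=2$, can be
checked directly. Omitting the middle unknot gives $\R P^3\#\R P^3$, which
is double covered by the tight $S^1\times S^2$. The double cover of
$L(12,7)$ is Legendrian surgery on the two lifts of the omitted unknot, and
is therefore Stein fillable.
\end{ex}

\end{document}
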